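\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{Finding Small Dense Subgraphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Janzer, Sudakov and Tomon proved a conjecture of Feige and Wagner: for $s>2$ and $s\le d\le n^{1-2/s}$, every $n$-vertex graph of average degree $d$ has a subgraph of average degree at least $s$ on $nd^{-s/(s-2)}(\log d)^{O(1)}$ vertices. Their proof is a counting argument, and they asked whether such a subgraph can be found in polynomial time. We give a deterministic polynomial-time algorithm for every $s>2$, and extend it to hypergraphs.

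For rational $s$, the algorithm also improves the existential bound, to $O(nd^{-s/(s-2)}\log d)$ vertices. For rational $s$ and $d\geq n^{1-2/s}\log n$, the size of its output matches the extremal bound up to a constant factor.
\end{abstract}

\section{Introduction}
The \emph{average degree} of a non-empty set $S$ of vertices in an $r$-uniform hypergraph is $r\cdot e(S)/|S|$, where $e(S)$ is the number of hyperedges contained in $S$. Feige and Wagner~\cite{FW16} posed the following problem. If a hypergraph has $n$ vertices and average degree $d$, how small a set of average degree at least $s$ must it contain? This is the extremal counterpart of the densest $k$-subgraph problem. Graphs, that is $r=2$, are the main case.

For graphs, two answers are classical:
\begin{itemize}
    \item For $s=2$ we are looking for a short cycle. If $d\geq3$, breadth first search (BFS) finds one of length $O(\log n/\log d)$. This is the Moore bound.
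    \item For any fixed $s$, a random set of $O(n/d)$ vertices works.
\end{itemize}
For $s>2$, random graphs show that $\Omega(nd^{-s/(s-2)})$ vertices may be needed (see~\cite{JST22}). Feige and Wagner conjectured that this is the truth up to polylogarithmic factors. They proved the bound $O(nd^{-1.8+\eps})$ for $s=4$, where the conjectured exponent is $2$. Janzer, Sudakov and Tomon~\cite{JST22} proved the conjecture, with the bound
\[
    n\cdot d^{-s/(s-2)}\cdot(\log d)^{C}
\]
for $d\le n^{1-2/s}$, where $C=C(s)$ is a large constant. They also showed that a bounded number of vertices suffices when $d\geq n^{1-2/s+\eps}$, as conjectured by Verstra\"ete. Recently, Kuang and Wang~\cite{KW26} proved analogues of both results for hypergraphs, again with a factor $(\log d)^C$. Hunter, Janzer, Janzer and Sudakov~\cite{HJJS26} obtained subgraphs of \emph{minimum} degree $s$ for even $s$, with a factor $(\log n)^{180}$.

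The proof in~\cite{JST22} applies the pigeonhole principle to all the possible leaf sets of a large tree, and there are in general exponentially many of these. Its authors ask whether a polynomial-time algorithm can achieve their bound (see the discussion after Theorem~1.2 in~\cite{JST22}). To our knowledge, this question has remained open.

\paragraph{Our results.}
We answer the question in the affirmative. For rational $s$, which includes the case of an integer number of edges per vertex studied by Feige and Wagner, we also replace $(\log d)^C$ by a single factor of $\log d$. This bound is new even as an existence statement. Throughout the paper we write
\[
    \alpha=\frac{s}{(r-1)s-r}\,,
\]
so that $\alpha=s/(s-2)$ for graphs.

\begin{restatable}{theorem}{mainthmalg}\label{thm:main_alg}
Fix an integer $r\geq2$ and a real number $s>r/(r-1)$. There is a deterministic polynomial-time algorithm that, given an $r$-uniform hypergraph with $n$ vertices and average degree $d\geq s$, outputs a set $S$ of average degree at least $s$ with the following guarantees.
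\begin{enumerate}
    \item If $d\leq n^{1/\alpha}$, then $|S|=O\big(nd^{-\alpha}(\log d)^{3\alpha+4}\big)$.
    \item If $d\leq n^{1/\alpha}$ and $s$ is rational, then $|S|=O(nd^{-\alpha}\log d)$.
    \item If $d=\kappa\cdot n^{1/\alpha}$ with $\kappa\geq1$ and $s$ is rational, then $|S|=O\big(\log n/\log(2\kappa)\big)$.
\end{enumerate}
\end{restatable}

The implied constants depend only on $r$ and $s$. When $s$ is irrational, the algorithm accesses it only by comparing it with rational numbers. Item~3 is a Moore bound for dense subgraphs. For example, in a graph with $d\geq n^{1-2/s+\eps}$ it gives $O(1/\eps)$ vertices.

We derive \cref{thm:main_alg} from a statement about multigraphs. It provides a subgraph that exceeds the target density by an additive \emph{surplus}. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$.

\begin{restatable}{theorem}{mainthmgraph}\label{thm:main_graph}
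Let $c=p/q\in(0,1]$ be a fraction in lowest terms, let $1\leq\ell\leq n$ and $K\geq512q^3$ be integers, and put $\lambda=n/\ell$. Given a multigraph with $n$ vertices and at least $K\ell\lambda^{2-c}$ edges, one can find in deterministic polynomial time a subgraph $H$ with
\[
    c\cdot e(H)\geq v(H)+\ell
    \qquad\text{and}\qquad
    v(H)=O\left(q^3\ell\cdot\left(1+\frac{\log\lambda}{\log K}\right)\right).
\]
The implied constant and the exponent of the running time are absolute.
\end{restatable}

\paragraph{Comparison to earlier techniques.}
Our starting point is the derandomization of cell sampling by Golovnev, Gur and Shinkar~\cite{GGS21}. To find a small set of vertices spanning more hyperedges than vertices, they avoid sampling the set at random. They set aside a few vertices of highest degree, which reduces the hypergraph to a graph. In that graph they use BFS to collect enough surplus edges to pay for the vertices that were set aside. Up to logarithmic factors, this is the case $c=1$ of \cref{thm:main_graph} and the case $s=r$ of \cref{thm:main_alg}.

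Cycles alone give only about one edge per vertex. To reach any prescribed density, we use the high-degree vertices for a second purpose, which is to make other vertices \emph{cheap}. Charge $1$ for each vertex and award $c$ for each edge. Once a small set $L$ has been paid for, a vertex with an edge to $L$ has net cost $1-c$, a neighbor of that vertex has net cost $2-2c$, and so on. By alternating BFS steps with choices of high-degree vertices, we obtain a large set of vertices of net cost $c$. Among such vertices a path is free, and every cycle makes a profit. So we can finish as in~\cite{GGS21}.

The order of the two kinds of steps follows the ``backbone'' and ``hair'' steps of the densest $k$-subgraph algorithm of Bhaskara et al.~\cite{BCCFV10}, which guesses one vertex for each hair. Essentially the same caterpillars are the balanced trees of Bukh and Conlon~\cite{BC18} that are counted in~\cite{JST22}. Our contribution consists of two observations. First, no guessing or counting is needed, because a greedy step that fails exposes a dense subgraph immediately. Second, by covering the graph with cheap sets, we can find two of them with many edges in between. This is what leads to a single logarithm.

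The next proposition, a quantitative form of the deletion argument in~\cite{JST22}, shows that item~3 of \cref{thm:main_alg} is optimal up to a constant factor whenever $\kappa\geq\log n$. Taking $\kappa=1$, it also shows that the factor $\log d$ in item~2 cannot be replaced by $o(\log d/\log\log d)$. We do not know whether a logarithmic factor is needed when $d$ is much smaller than $n^{1/\alpha}$.

\begin{proposition}\label{prop:lower}
Fix $r\geq2$ and $s>r/(r-1)$. Let $n$ be large, let $\kappa\geq1$, and suppose that $d=\kappa\cdot n^{1/\alpha}\leq\binom{n-1}{r-1}$. There is an $r$-uniform hypergraph with $n$ vertices and average degree at least $d$ in which every set of average degree at least $s$ has $\Omega\big(\log n/\log(\kappa\log n)\big)$ vertices.
\end{proposition}
\begin{proof}
Put $\gamma=r/s$, so that $1/\alpha=r-1-\gamma$. Let $k=\floor{\beta\log n/\log(\kappa\log n)}$ for a small constant $\beta>0$. If $k=0$, take the complete hypergraph. Otherwise $\kappa\leq n^\beta$, and we include each hyperedge independently with probability $\theta=2d/\binom{n-1}{r-1}=O(\kappa n^{-\gamma})\le 1$. The expected number of hyperedges is $2dn/r$.

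Call a set of $v\leq k$ vertices together with $\ceil{v/\gamma}$ hyperedges inside it an obstruction. The expected number of obstructions is at most
\[
    \sum_{v=1}^k n^v\,(v^r\theta)^{\ceil{v/\gamma}}
    \leq k\cdot\big(O(k^r\kappa)\big)^{k/\gamma+1}
    =2^{O(k\log(\kappa\log n))}\leq\sqrt n\,,
\]
provided that $\beta$ is small enough. Delete one hyperedge from each obstruction. In expectation at least $2dn/r-\sqrt n\geq dn/r$ hyperedges survive, and no set of at most $k$ vertices has average degree at least $s$.
\end{proof}

\section{Preliminaries}
Logarithms are binary unless a base is shown. Hypergraphs have no repeated hyperedges. Multigraphs may have parallel edges but have no loops, and their subgraphs need not be induced. All the thresholds below involve only rational powers with denominator $q$, so they can be evaluated exactly in polynomial time.

We use four standard facts, each of which comes with a deterministic polynomial-time procedure.
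\begin{itemize}
    \item Suppose that $M$ objects are assigned to at most $N$ vertices, where $N\geq\ell$. Then the $\ell$ most popular vertices receive at least $M\ell/N$ objects. (If fewer than $\ell$ vertices are used, we take all of them.)
    \item In a multigraph on at most $N$ vertices, repeatedly deleting vertices of degree less than $\delta$ removes at most $\delta N$ edges.
    \item Every multigraph has a bipartite subgraph with at least half of its edges.
    \item Every multigraph has an orientation in which each vertex $x$ has out-degree at least $\floor{\deg(x)/2}$.
\end{itemize}

We also need a variant of the surplus lemma of~\cite{GGS21}. There the surplus is collected one edge at a time, at a price of $O(\log N)$ vertices per edge. Running a single search from many sources lowers the price.

\begin{claim}\label{claim:bfs}
Let $D\geq2$, and let $N$ and $g$ be integers with $1\leq g\leq DN$. Given a multigraph with at most $N$ vertices and at least $8DN$ edges, one can find in polynomial time a subgraph $J$ with
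\[
    e(J)\geq v(J)+g
    \qquad\text{and}\qquad
    v(J)\leq5g\cdot\big(1+\log_D\max\{1,N/g\}\big)\,.
\]
\end{claim}
\begin{proof}
Repeatedly delete vertices of degree less than $4D$. At least $4DN\geq4g$ edges remain. If at most $g$ vertices remain, output the remaining graph.

Otherwise, choose any $g$ of the remaining vertices as sources and grow a BFS forest from them. Let $B_i$ be the set of vertices within distance $i$ of the sources. At least $2D|B_i|$ edges touch $B_i$, and all of them lie inside $B_{i+1}$. Exactly $|B_{i+1}|-g$ of the edges inside $B_{i+1}$ belong to the forest. Hence, if $B_{i+1}$ contains fewer than $2g$ non-forest edges, then
\[
    2D|B_i|<|B_{i+1}|+g\leq|B_{i+1}|+|B_i|\,,
\]
and so $|B_{i+1}|>D|B_i|$. Put $R=\floor{\log_D(N/g)}+1$. Since $D^Rg>N$, the set $B_R$ must contain at least $2g$ non-forest edges.

Let $J$ consist of the sources, $2g$ of these edges, and the forest paths from their endpoints to the sources. Then $v(J)\leq g+4gR\leq5gR$ and $e(J)=(v(J)-g)+2g$.
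\end{proof}

\section{Dense subgraphs in multigraphs}
Fix $c=p/q$, $\ell$, $n$ and $\lambda$ as in \cref{thm:main_graph}. Define the \emph{value} of a subgraph $H$ by
\[
    \val(H)=c\cdot e(H)-v(H)\,.
\]
Our goal is a small subgraph of value at least $\ell$.

Let $L$ be a set of vertices and let $x$ be a vertex. A sequence of edges $F$ is an \emph{anchor of cost $\sigma$ for $x$ over $L$} if the following holds. For every subgraph $H$ containing all the vertices of $L$, there is a (possibly empty) suffix of $F$ such that adding $x$, the edges of this suffix and their endpoints to $H$ decreases the value by at most $\sigma$. We refer to this operation as \emph{attaching} $x$ to $H$. A suitable suffix can be found by trying all of them, and at most $2|F|+1$ vertices are added.

The empty sequence is an anchor of cost $1$ for every vertex. An anchor over $L$ is also an anchor over every superset of $L$. Since the definition quantifies over all $H$, we can attach many vertices one after another without tracking how their anchors overlap.

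The following lemma produces many vertices of cost $c$ over a small set.

\begin{lemma}\label{lem:cheap}
Suppose that $c<1$. Let $G$ be a bipartite multigraph with sides $A$ and $B$, at most $n$ vertices, and at least $16q^3\ell\lambda^{2-c}$ edges. One can find in polynomial time one of the following:
\begin{enumerate}
    \item a subgraph of value at least $\ell$ with at most $5q^3\ell$ vertices;
    \item a set $L$ of at most $q\ell$ vertices, a set $X\subseteq A$ of exactly $\ceil{\ell\lambda^c}$ vertices, and for each $x\in X$ an anchor of cost $c$ over $L$ with fewer than $q$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree less than $8q^3\lambda^{1-c}$. Since $n=\ell\lambda$, at least $8q^3\ell\lambda^{2-c}$ edges remain, and from now on we work in the remaining graph. Orient it so that every vertex $x$ has out-degree at least $\floor{\deg(x)/2}$. Distribute the edges leaving each vertex as evenly as possible among the colors $1,\dots,q-1$. Then $x$ has at least $\floor{\deg(x)/(2q)}\geq\deg(x)/(4q)$ outgoing edges of each color. Consequently, for each color,
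\begin{equation}\label{eq:colors}
    \text{at least $2q^2\lambda^{1-c}$ edges leave each vertex, and at least $2q^2\ell\lambda^{2-c}$ edges leave each side.}
\end{equation}

Define costs $\sigma_0=1$ and, for $1\leq i\leq q-1$,
\[
    \sigma_i=
    \begin{cases}
        \sigma_{i-1}-c & \text{if $\sigma_{i-1}>c$ \quad(step $i$ is a \emph{hair} step),}\\
        \sigma_{i-1}+1-c & \text{otherwise \quad(step $i$ is a \emph{backbone} step).}
    \end{cases}
\]
We have $\sigma_i\in(0,1]$ and $\sigma_i\equiv-ic\pmod1$. As $p$ and $q$ are coprime, $\sigma_{q-1}=c$ and $\sigma_i\neq c$ for $i<q-1$. All the costs are multiples of $1/q$, so
\begin{equation}\label{eq:gap}
    c-\sigma_{i-1}\geq1/q\qquad\text{whenever step $i$ is a backbone step.}
\end{equation}

We construct sets $X_i$ and $L_i$ for $i=0,\dots,q-1$. The set $X_i$ lies in one side of the graph, $|L_i|\leq i\ell$, and every vertex of $X_i$ has an anchor of cost $\sigma_i$ over $L_i$ consisting of $i$ edges, of colors $1,\dots,i$. For $i\geq1$ we also require $|X_i|=\ceil{\ell\lambda^{\sigma_i}}$. We start with $L_0=\emptyset$ and with $X_0$ equal to one whole side. A backbone step will switch sides and a hair step will not, so we can choose the starting side to ensure that $X_{q-1}\subseteq A$. If the construction is completed, then $X_{q-1}$ and $L_{q-1}$ give the second outcome.

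Consider step $i$. By \eqref{eq:colors}, at least $2q^2\ell\lambda^{\sigma_{i-1}+1-c}$ edges of color $i$ leave $X_{i-1}$. We select a set $E_i$ of these edges, and give each selected edge a \emph{tip}.
\begin{itemize}
    \item In a hair step, take the $\ell$ vertices that receive the most of these edges, and add them to $L_{i-1}$ to form $L_i$. Let $E_i$ consist of the edges they receive, which is at least a $1/\lambda$ fraction. The tip of an edge $x\to y$ is $x$.
    \item In a backbone step, let $L_i=L_{i-1}$ and select all the edges. The tip of an edge $x\to y$ is $y$.
\end{itemize}
In both cases $|E_i|\geq2q^2\ell\lambda^{\sigma_i}$. What happens next depends on the number of distinct tips.

\medskip
\noindent\emph{Case 1: there are at least $\ell\lambda^{\sigma_i}$ distinct tips.}
Let $X_i$ consist of $\ceil{\ell\lambda^{\sigma_i}}$ of them. For each $z\in X_i$, choose an edge $f=(x\to y)\in E_i$ with tip $z$, and append $f$ to the anchor of $x$. We check that the result is an anchor of cost $\sigma_i$ for $z$ over $L_i$.

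Let $H$ contain $L_i$. If $z$ is already in $H$, use the empty suffix. Otherwise $f$ is not in $H$, since $z$ is one of its endpoints. Attach $x$, losing at most $\sigma_{i-1}$. This adds only edges of colors smaller than $i$, so $f$ is still absent. Now add $f$. In a hair step $y\in L_i$ is already present, so we gain $c$. In a backbone step we gain at least $c-1$. In both cases the total loss is at most $\sigma_i$, and the edges used form a suffix of the new sequence.

\medskip
\noindent\emph{Case 2: there are fewer than $\ell\lambda^{\sigma_i}$ distinct tips.}
Let $T$ be the set of the $\ell$ most popular tips. At least $2q^2\ell$ edges of $E_i$ have their tip in $T$, and we fix exactly that many. Start with the edgeless subgraph on $L_i\cup T$. It has at most $(i+1)\ell\leq q\ell$ vertices, so its value is at least $-q\ell$. Add the fixed edges $x\to y$ one at a time.
\begin{itemize}
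    \item In a hair step, $x\in T$ and $y\in L_i$ are both present, so the edge gains $c\geq1/q$.
    \item In a backbone step, $y\in T$ is present. We attach $x$ and then add the edge, for a net gain of at least $c-\sigma_{i-1}\geq1/q$ by \eqref{eq:gap}.
\end{itemize}
Each fixed edge is new when it is added, because the anchors we use contain no edge of color $i$. The final value is therefore at least $-q\ell+2q\ell\geq\ell$. The number of vertices is at most $q\ell+2q^2\ell\cdot2q\leq5q^3\ell$. We stop with the first outcome.
\end{proof}

\noindent One cheap set may span no edges at all. To prove \cref{thm:main_graph}, we therefore cover a constant fraction of the edges by cheap sets on both sides, and select the best pair.
\mainthmgraph*
\begin{proof}
If $c=1$, the multigraph has at least $Kn$ edges, and we apply \cref{claim:bfs} with $N=n$, $D=K/8$ and $g=\ell$. So assume that $c<1$, which implies $q\geq2$. Put
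\[
    m=K\ell\lambda^{2-c}\qquad\text{and}\qquad M=\ceil{\ell\lambda^c}\,.
\]
Pass to a bipartite subgraph with sides $A$ and $B$ and at least $m/2$ edges. Note that \cref{lem:cheap} applies to each of its subgraphs with at least $m/8$ edges. If any application below returns the first outcome, we output that subgraph and stop. We may thus assume that the second outcome always occurs.

Initially no vertex is covered. While the uncovered vertices of $A$ are incident with at least $m/4$ edges, apply \cref{lem:cheap} to the graph formed by these edges, and declare the resulting set $X\subseteq A$ covered. When this stops, at least $m/4$ edges touch covered vertices of $A$. Call these edges \emph{active}. Next, while the uncovered vertices of $B$ are incident with at least $m/8$ active edges, apply \cref{lem:cheap} to those edges with the roles of the sides exchanged, and declare the resulting subset of $B$ covered.

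At the end, at least $m/8$ edges have both endpoints covered. On each side, the covered vertices are partitioned into at most $n/M$ sets of size $M$. Hence two of these sets, $X\subseteq A$ and $X'\subseteq B$, are joined by at least
\[
    \frac m8\cdot\frac{M^2}{n^2}
    \geq\frac{K\ell\lambda^{2-c}\cdot\ell\lambda^c}{8n^2}\cdot M
    =\frac{KM}{8}
\]
edges. Every vertex of $X\cup X'$ has an anchor of cost $c$ over a common set $L$ of at most $2q\ell$ vertices, namely the union of the two sets supplied by the lemma. These anchors contain at most $2qM\leq KM/16$ edges in total. Discard those edges. This leaves a multigraph on the $2M$ vertices of $X\cup X'$ with at least $KM/16$ edges.

Apply \cref{claim:bfs} to this multigraph with
\[
    N=2M,\qquad D=K/256,\qquad g=3q^2\ell\,.
\]
The hypotheses $D\geq2$ and $g\leq DN$ hold because $K\geq512q^3$ and $M\geq\ell$. Moreover, $N/g\leq\lambda$ and $\log D=\Omega(\log K)$. We obtain a subgraph $J$ with
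\[
    e(J)\geq v(J)+3q^2\ell
    \qquad\text{and}\qquad
    v(J)=O\big(q^2\ell\cdot(1+\log\lambda/\log K)\big)\,.
\]

To build $H$, start with the edgeless subgraph on $L$, attach the vertices of $J$ one at a time, and then add the edges of $J$. These edges are all new, since we discarded the edges of the anchors. Using $c\geq1/q$, we get
\[
    \val(H)\geq-2q\ell-c\cdot v(J)+c\cdot\big(v(J)+3q^2\ell\big)\geq q\ell\geq\ell\,.
\]
Also, $v(H)\leq2q\ell+2q\cdot v(J)$, which is within the stated bound.

Finally, the algorithm makes at most $n$ calls to \cref{lem:cheap} and one call to \cref{claim:bfs}. Each call to the lemma has fewer than $q$ steps, and $q$ is smaller than the number of edges. So the running time is polynomial, uniformly in $q$.
\end{proof}

\section{The algorithm for hypergraphs}
We reduce a hypergraph to a multigraph by splitting the positions of a hyperedge into three groups. Two positions form an edge. Another $j$ positions are paid for in full, at one vertex each. The remaining positions are restricted to vertices of high degree, as in~\cite{GGS21}, and are paid for by the surplus.

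\begin{lemma}\label{lem:hyper}
Let $c,q,\ell,\lambda,K$ be as in \cref{thm:main_graph}, and let $0\leq j\leq r-2$ be an integer. Given an $r$-uniform hypergraph with $n$ vertices and at least $K\ell\lambda^{r-j-c}$ hyperedges, one can find in polynomial time a non-empty set $S$ with
\[
    |S|\leq(j+c)\cdot e(S)
    \qquad\text{and}\qquad
    |S|=O\left(\frac{r^2q^3\ell}{c}\cdot\left(1+\frac{\log\lambda}{\log K}\right)\right).
\]
\end{lemma}
\begin{proof}
Order the vertices of each hyperedge arbitrarily. For each position $i=j+3,\dots,r$ in turn, take the $\ell$ vertices that appear most often in position $i$ among the surviving hyperedges, and keep only the hyperedges having one of them in that position. Each of these $r-2-j$ rounds keeps at least a $1/\lambda$ fraction, so at least $K\ell\lambda^{2-c}$ hyperedges survive. Let $L$ be the set of all the chosen vertices. Then $|L|\leq\ell'$, where $\ell'=\min\{r\ell,n\}$.

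Form a multigraph with one edge for each surviving hyperedge, joining its first two vertices. Since $\ell'\geq\ell$ and $c\leq1$, we have $\ell'(n/\ell')^{2-c}\leq\ell\lambda^{2-c}$. So \cref{thm:main_graph} applies with $\ell'$ in place of $\ell$, and returns a subgraph $H$ with $c\cdot e(H)\geq v(H)+\ell'$. By deleting edges, we may assume that $e(H)=\ceil{(v(H)+\ell')/c}$.

Let $S$ be the union of the $e(H)$ corresponding hyperedges. Each of them has at most $j$ vertices outside $V(H)\cup L$. Therefore
\[
    |S|\leq v(H)+\ell'+j\cdot e(H)\leq(j+c)\cdot e(H)\leq(j+c)\cdot e(S)\,.
\]
The size bound follows from $|S|\leq r\cdot e(H)$ and the bound on $v(H)$.
\end{proof}

\noindent It remains to choose the parameters.
\mainthmalg*
\begin{proof}
Since $0<r/s<r-1$, we can write $r/s=j+c$, where $0\leq j\leq r-2$ is an integer and $c\in(0,1]$. Then $1/\alpha=r-1-j-c$. If $d$ is below a constant depending on $r$ and $s$, we output the entire vertex set, which satisfies all the claimed bounds. So assume that $d$ is large.

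Suppose first that $s$ is rational. Then $c=p/q$ with $q=O(1)$. The hypergraph has $nd/r$ hyperedges, so the density hypothesis of \cref{lem:hyper} reads
\begin{equation}\label{eq:hyp}
    d\geq rK\cdot(n/\ell)^{1/\alpha}\,.
\end{equation}
Let $\ell$ be the least positive integer satisfying \eqref{eq:hyp} with $K=512q^3$. Then $\ell\leq n$ because $d$ is large, and $\ell=O(1+nd^{-\alpha})$. For this $\ell$, let $K$ be the largest integer satisfying \eqref{eq:hyp}. \Cref{lem:hyper} gives a set $S$ of average degree at least $r/(j+c)=s$ and of size $O\big(\ell\cdot(1+\log\lambda/\log K)\big)$.
\begin{itemize}
    \item If $d\leq n^{1/\alpha}$, then $\ell=O(nd^{-\alpha})$, and \eqref{eq:hyp} gives $\lambda\leq d^\alpha$. Hence $|S|=O(nd^{-\alpha}\log d)$. This proves item~2, and item~1 for rational $s$.
    \item If $d=\kappa n^{1/\alpha}$ with $\kappa\geq1$, then $\ell=O(1)$ and $K\geq\max\{512,\floor{\kappa/r}\}$. Hence $|S|=O\big(1+\log n/\log(2\kappa)\big)$. As $\kappa\leq d\leq n^{r-1}$, the first term can be absorbed into the second. This proves item~3.
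\end{itemize}

Now suppose that $s$ is irrational and $d\leq n^{1/\alpha}$. Put
\[
    Q=\ceil{\log d},\qquad c'=\floor{cQ}/Q,\qquad K=512Q^3\,.
\]
Since $d$ is large, $c/2\leq c'\leq c$. The denominator of $c'$ in lowest terms is at most $Q$. Let $\ell$ be the least positive integer such that
\begin{equation}\label{eq:hyp2}
    d\geq rK\cdot(n/\ell)^{1/\alpha+c-c'}\,.
\end{equation}
The exponent equals the rational number $r-1-j-c'$, so $\ell$ can be computed exactly. Inequality~\eqref{eq:hyp2} is the density hypothesis of \cref{lem:hyper} with $c'$ in place of $c$.

To bound $\ell$, consider $\ell_0=\ceil{n\cdot(2^\alpha rK/d)^\alpha}$, which is at most $n$ for large $d$. We have $(n/\ell_0)^{1/\alpha}\leq d/(2^\alpha rK)$. In particular $n/\ell_0\leq d^\alpha$, and so $(n/\ell_0)^{c-c'}\leq d^{\alpha/Q}\leq2^\alpha$. Thus $\ell_0$ satisfies \eqref{eq:hyp2}, and
\[
    \ell\leq\ell_0=O(nd^{-\alpha}Q^{3\alpha})\,.
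\]
Also, \eqref{eq:hyp2} implies $\log\lambda\leq\alpha\log d$. \Cref{lem:hyper} therefore returns a set of average degree at least $r/(j+c')\geq s$ and of size $O(Q^4\ell)=O\big(nd^{-\alpha}(\log d)^{3\alpha+4}\big)$. This completes the proof of item~1.
\end{proof}

\end{document}
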